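\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\tr}{s^\flat}

\begin{document}

\title{A dichotomy for coalgebraic trace equivalence\\ over finite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which finite algebras of truth values give rise to a tractable trace semantics. Over every such algebra, either inequivalent states are distinguished by words of polynomial length and trace equivalence is decidable in polynomial time, or shortest distinguishing words can be superpolynomial and, under the Exponential Time Hypothesis, there is no polynomial-time algorithm. We give a decidable criterion that tells the two cases apart, and show that all tractable cases reduce to linear algebra over prime fields. We also classify language inclusion, and characterize the algebras that admit polynomial-size determinization or polynomial-size weighted automata.
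\end{abstract}

\section{Introduction}

The theory of coalgebras gives a uniform account of the trace semantics of automata with many kinds of branching~\cite{HJS,SBBR,JSS}. In the approach of Klin and Rot~\cite{KR}, branching is resolved by a forgetful logic. In its basic form, this is an algebra of truth values whose operations say how the verdicts of successor states are combined. Disjunction gives non-deterministic automata, the lattice operations give alternating automata, and linear combinations give weighted automata.

The cost of these semantics is far from uniform. If there are finitely many truth values, then determinization always yields a decision procedure for trace equivalence, but in general an expensive one. For non-deterministic automata the problem is \textsc{PSpace}-complete~\cite{SM}. For weighted automata over a field it is solved in polynomial time, without determinizing~\cite{BR}. The general theory does not explain this difference, nor does it say which other kinds of branching behave like weighted automata.

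In this paper we answer this question for all finite algebras of finite signature. We define a decidable property of an algebra, called \emph{separability}, and prove the following.
\begin{itemize}
\item Over a separable algebra, every equation between terms is equivalent to a system of bounded-degree equations modulo primes. Trace equivalence is then decidable in polynomial time, and distinguishing words have polynomial length.
\item Over any other algebra, shortest distinguishing words are not polynomially bounded. Under the Exponential Time Hypothesis (ETH), trace equivalence is not decidable in polynomial time.
\item Language inclusion obeys a different dichotomy: it is tractable precisely when a single prime suffices.
\end{itemize}
The statements about lengths of words are unconditional. We assume nothing about the algebra except finiteness.

\begin{example}\label{ex:intro}
Equivalence of automata weighted over $\Z_6$ is easy, as one can test it modulo $2$ and modulo $3$ separately. Now take one automaton weighted over $\F_2$ and another over $\F_3$, and ask whether they give a non-zero weight to the same words. Each of them can be minimized in polynomial time, and the question never combines their weights. Nevertheless it is intractable under ETH (Corollary~\ref{cor:supports}). Separability is designed to detect this way of comparing different primes.
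\end{example}

Classifying problems by an underlying finite algebra is not a new idea. The closest line of work concerns circuits and programs over algebras~\cite{IK,IKK20,IKK25,KK26}, mostly in congruence modular varieties. There, bounded degree is the known source of tractability for nilpotent algebras of prime power order~\cite{AM,Aich}; for programs over groups this goes back to~\cite{BST}. Automata differ from circuits in that their operations are iterated under the control of a word, and the boundary of tractability lies elsewhere (Example~\ref{ex:nil}). We use the twin groups of~\cite{Kearnes,KKiss,KS}, and an argument about simple modules in the style of~\cite{AMSV}. For two-element lattices and for fields, our results specialize to the classical ones above.

Our main contribution is Theorem~\ref{thm:main}, stated in Section~\ref{sec:sep} and illustrated in Section~\ref{sec:ex}. Its proof has two ingredients. The first is a normal form that compresses any term over a separable algebra to bounded size (Section~\ref{sec:eq}). The second is a pair of Boolean functions that differ at a single point and have sublinear degree in different characteristics (Section~\ref{sec:hard}). Determinization and inclusion are treated in Section~\ref{sec:det}.

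Two limits of the result should be noted. Infinite algebras, such as the rationals, are not covered. Also, we prove \textsc{PSpace}-completeness for some of the intractable algebras, but do not determine the exact complexity for the others.

\section{Preliminaries}\label{sec:prelim}

Fix an algebra $\A$ of finite signature, with a finite carrier $\Omega$ of at least two elements. Let $r\geq 2$ bound the arities of its operations, and let $\PP$ be the set of primes $p\leq|\Omega|$. Terms may contain elements of $\Omega$ as constants. Throughout, constant factors and exponents may depend on $\A$.

We use two standard facts about finite semigroups: every sufficiently long product has an idempotent factor, and every finite simple semigroup is a Rees matrix semigroup over a group. We use ETH in the following form~\cite{IPZ}: there is $\eta>0$ such that satisfiability of 3-CNF formulas with $\ell$ clauses cannot be decided in time $O(2^{\eta\ell})$.

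\subsection{Automata over an algebra}

Let $TX$ be the set of terms over $X$. An \emph{$\A$-automaton} over a finite alphabet $A$ is a coalgebra
\[
 \langle o,f\rangle\colon X\to\Omega\times(TX)^A
\]
with $X$ finite. Its size is the total size of its terms. Each letter $a$ determines a map $\delta_a\colon\Omega^X\to\Omega^X$, where $\delta_a(v)(x)$ is the value of the term $f(x)(a)$ at $v$. The trace semantics $\tr\colon X\to\Omega^{A^*}$ is defined by induction:
\[
 v_\varepsilon=o,\qquad v_{aw}=\delta_a(v_w),\qquad \tr(x)(w)=v_w(x).
\]
Allowing constants costs nothing, since a state that loops on all letters has constant semantics.

This is the semantics of the forgetful logic $\rho\circledcirc\alpha$ of~\cite{KR} for $F=G=\Omega^-$ and $B=\Omega\times(-)^A$. Here $\rho$ is the usual logic of words, and $\alpha^\flat\colon TG\Rightarrow G$ evaluates terms pointwise in $\A$. By~\cite[Sec.~5]{KR}, the actions of a monad on $\Omega^-$ correspond to its Eilenberg--Moore algebras on $\Omega$. So this covers every such action, with $\Omega$ finite, of a monad generated by finitely many finitary operations.

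\emph{Trace equivalence over $\A$} is the problem of deciding, given an automaton and states $x,y$, whether $\tr(x)=\tr(y)$. For $S\subseteq\Omega$ put $L(x,S)=\{w\mid\tr(x)(w)\in S\}$. \emph{Language inclusion} asks whether $L(x,S)\subseteq L(y,S')$. Both problems are in \textsc{PSpace}: one guesses a counterexample $w$ from right to left, storing only $v_w$.

\subsection{Degrees}

Let $K$ be a field. A function $\Omega^X\to K$ has \emph{degree at most $d$} if it is a sum of functions each of which depends on at most $d$ coordinates. Such functions are spanned by the \emph{monomials}, that is, the products of at most $d$ tests $[v(x)=c]$. For fixed $d$ there are polynomially many monomials. A map into a finite set has degree at most $d$ over $K$ if the indicator functions of its fibres do. Degrees add under products and multiply under substitution.

The same definitions apply to other finite products. For Boolean functions they give the degree of the multilinear expansion, which we write $\deg_p$ when $K=\F_p$. For $b\in\{0,1\}^k$ let $|b|$ be the number of ones in $b$. By Lucas' theorem, the function $[\,p^j \text{ divides } |b|\,]$ has degree less than $p^j$ over $\F_p$ (see~\cite{BBR}).

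\section{Separable algebras}\label{sec:sep}

A term is \emph{linear} if no variable occurs in it twice. A \emph{context} is a linear term with a distinguished variable, the hole, which does occur in it. The other variables are its \emph{parameters}. Each valuation of the parameters induces a map $\Omega\to\Omega$, and these maps form a finite monoid $M$ under composition. Two maps are \emph{twins} if they are induced by the same context. The twin relation is reflexive, symmetric and compatible with composition.

\begin{definition}
A \emph{latch} is a pair of distinct idempotent twins $e,f\in M$ with $f=efe$.
\end{definition}

Suppose that there is no latch. For an idempotent $e\in M$, let
\[
 N_e=\{g\in eMe\mid g\text{ is a twin of }e\}.
\]
This set is closed under composition, and its only idempotent is $e$. So it is a subgroup of the group of units of $eMe$, and clearly a normal one. Moreover,
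\begin{equation}\label{eq:unit}
 \text{if $g,h\in eMe$ are twins and $g$ is a unit, then } g^{-1}h\in N_e .
\end{equation}
Let $N_{e,p}$ consist of the elements of $N_e$ whose order is a power of $p$, including $e$. Let $\Pi$ be the set of primes $p$ for which some $N_{e,p}$ is non-trivial. Since $N_e$ permutes $e(\Omega)$ faithfully, $\Pi\subseteq\PP$.

A \emph{scheme} is a linear term that may also contain \emph{slots}. A slot is a unary node labelled by an idempotent $e$ and a prime $p\in\PP$; we call it a $p$-slot. A valuation of a scheme assigns an element of $\Omega$ to each variable, and an element of $N_{e,p}$ to each slot labelled $(e,p)$.

A slot can be simulated by an ordinary context whose parameters are determined by the value of the slot. Indeed, compose contexts that witness the twin pairs $(e,g)$, one for each $g\in N_{e,p}$, and switch on one factor. In particular, the maps induced by a scheme with a hole are pairwise twins.

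For valuations $a,b$ of a scheme, let $a[p\leftarrow b]$ agree with $b$ on the $p$-slots and with $a$ elsewhere. Define
\[
 R_p=\bigl\{\bigl(s(a),\,s(b),\,s(a[p\leftarrow b])\bigr)\bigr\}\subseteq\Omega^3,
\]
where $s$ ranges over schemes without variables, and $a,b$ over their valuations.

\begin{definition}
The algebra $\A$ is \emph{separable} if it has no latch and, for each $p\in\PP$, the first two components of a triple in $R_p$ determine the third.
\end{definition}

Intuitively, the second condition asks for a Chinese remainder theorem: the result of combining the $p$-part of one computation with the rest of another should depend only on the results of the two computations.

Separability is decidable. The twin relation is generated under composition by the twins of one-operation contexts. The relation $R_p$ is the least subalgebra of $\A^3$ that contains the diagonal and is closed under the maps $(g,h,h)$ for $g,h\in N_{e,p}$, and $(g,h,g)$ for $g,h\in N_{e,q}$ with $q\neq p$.

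\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item $\A$ is separable.
\item There is $d$ such that for all terms $s,t$ over any finite set $X$ there are functions $F_p\colon\Omega^X\to\F_p$ of degree at most $d$, for $p\in\PP$, with
\[
 s(v)=t(v)\iff F_p(v)=0\text{ for all }p\in\PP .
\]
\item Inequivalent states of an $\A$-automaton are distinguished by a word of length polynomial in the size of the automaton.
\end{enumerate}
If these conditions hold, then trace equivalence over $\A$ is decidable in polynomial time. If they fail, then it is not, unless ETH fails. If $\A$ has a latch, then it is \textsc{PSpace}-complete.
\end{theorem}

Before turning to examples, we record a consequence of separability. Call two maps \emph{$q$-twins} if they are induced by one scheme with a hole, under valuations that differ only on $q$-slots. This relation is again compatible with composition.

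\begin{lemma}\label{lem:qtwin}
Let $\A$ be separable. If $g\in eMe$ is a $q$-twin of the idempotent $e$, then $g\in N_{e,q}$. Consequently, $N_e$ is the direct product of the subgroups $N_{e,p}$.
\end{lemma}
\begin{proof}
We have $g\in N_e$. If the claim fails then, after passing to a power, $g$ has prime order $p\neq q$. Choose $z\in e(\Omega)$ with $g(z)\neq z$. Let $C$ induce $e$ under $a$ and $g$ under $b$, where $a$ and $b$ differ only on $q$-slots. We may replace its parameters by constants.

Plug into $C$ a new $p$-slot applied to $z$. Give this slot the value $e$ under $a$ and $g^{-1}$ under $b$. This shows $(z,z,g^{-1}(z))\in R_p$. But $(z,z,z)\in R_p$ as well, a contradiction.

If $g,h\in N_{e,q}$, then two consecutive slots show that $gh$ is a $q$-twin of $e$. So each $N_{e,q}$ is a subgroup, hence a normal Sylow subgroup.
\end{proof}

We write $g_p$ for the component of $g\in N_e$ in $N_{e,p}$.

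\section{Examples}\label{sec:ex}

\begin{example}[Non-deterministic and alternating automata]
If $\A$ is the two-element join-semilattice or lattice, the context $z\vee y$ induces both the identity and a constant map. This is a latch.
\end{example}

\begin{example}[Weighted automata]
Let $\A$ be a finite semiring with addition and left multiplications by scalars. If addition is not a group operation, then there is $c\neq0$ with $c+c=c$, and the maps $z\mapsto z+0$ and $z\mapsto z+c$ form a latch.

Otherwise, twins differ by an additive constant, and there is no latch. The $p$-primary component of the value of a scheme depends only on its $p$-slots, so the algebra is separable. Thus trace equivalence is tractable for rings and \textsc{PSpace}-complete for all other finite semirings.
\end{example}

\begin{example}[Groups]
Over a finite group all contexts induce permutations, so there is no latch. The twins of the identity are the maps $z\mapsto azb$. By Lemma~\ref{lem:qtwin}, a separable group is nilpotent. Conversely, in a nilpotent group a $p$-slot affects only the Sylow $p$-component. So the separable groups are exactly the nilpotent ones.
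\end{example}

\begin{example}[Automata versus circuits]\label{ex:nil}
Expand $(\Z_6,+)$ by the operation $u$ with $u(z)=3$ if $3$ divides $z$, and $u(z)=0$ otherwise. This is a $2$-nilpotent Mal'cev algebra, so equivalence of \emph{circuits} over it is decidable in polynomial time~\cite{KKK}. However, the context $z+u(y)$ lets a $3$-slot switch on a translation of order $2$. By Lemma~\ref{lem:qtwin}, the algebra is not separable.
\end{example}

\begin{example}[Comparing two primes]
Let $\Omega=\Z_6\cup\{\bot,\top\}$, with addition returning $\bot$ unless both arguments are in $\Z_6$. For $p=2,3$, add an operation $u_p$ that returns $\top$ on the elements of $\Z_6$ not divisible by $p$, and $\bot$ elsewhere.

Apply $u_p$ to a $p$-slot applied to $0$. Let $a$ translate by $0$, and let $b$ translate by $6/p$. The two resulting schemes show that $R_2$ contains both $(\bot,\top,\top)$ and $(\bot,\top,\bot)$. So the algebra is not separable; this is the situation of Example~\ref{ex:intro}.
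\end{example}

\section{Equations over separable algebras}\label{sec:eq}

In this section we prove $(1)\Rightarrow(2)\Rightarrow(3)$ in Theorem~\ref{thm:main}, and give the algorithm.

\subsection{Bounding degrees}

The absence of latches has a representation-theoretic meaning.

\begin{lemma}\label{lem:simple}
Assume that $\A$ has no latch, and let $S$ be a simple $K[M]$-module. Suppose that for every idempotent $e$ and every prime $q\neq\operatorname{char}K$, all elements of $N_{e,q}$ act on $S$ as $e$ does. Then twins act equally on $S$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:simple}.
\end{proof}

For a congruence $\theta$ of $\A$, the monoid $M$ acts on the vector space $K[\Omega/\theta]$ with basis $\Omega/\theta$.

\begin{lemma}\label{lem:degree}
Suppose that twins act equally on all composition factors of $K[\Omega/\theta]$. Then for every term $t$, the map $v\mapsto t(v)/\theta$ has degree at most $r^{|\Omega|}$ over $K$.
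\end{lemma}
\begin{proof}
Identifying variables does not increase the degree, so assume that $t$ is linear. Extend the operations multilinearly to $K[\Omega/\theta]$. Let $I$ be the submodule spanned by differences of basis vectors, with a composition series $0=V_0\subset\dots\subset V_\ell=I$. Put $V_i=0$ for $i<0$.

Assign to each variable either a basis vector or an element of $I$, and call the latter variables \emph{marked}. A term with a marked variable has its value in $I$. We claim that if more than $r^j$ variables are marked, where $j\geq0$, then the value lies in $V_{\ell-j-1}$.

We use induction on the term. Consider an immediate subterm with the most marked variables. If it contains all of them, then the claim follows, since $V_{\ell-j-1}$ is a submodule. Otherwise it contains more than $r^{j-1}$ of them, so its value lies in $V_{\ell-j}$. Some other immediate subterm has its value in $I$. So the root operation, as a function of the chosen argument, is a linear combination of differences of twins. It therefore maps $V_{\ell-j}$ into $V_{\ell-j-1}$.

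Now fix a basis vector $c_0$, write every argument $c$ as $c_0+(c-c_0)$, and expand. All summands with more than $r^{|\Omega|}$ differences vanish. Each remaining summand depends on at most $r^{|\Omega|}$ arguments.
\end{proof}

For the rest of this section, $\A$ is separable. A \emph{parametrized scheme} over $X$ is a scheme together with a valuation of it for each $v\in\Omega^X$. It has \emph{degree at most $D$}, where $D\geq1$, if each variable takes the value of a fixed coordinate of $v$, and the value of each $p$-slot has degree at most $D$ over $\F_p$.

\begin{lemma}\label{lem:component}
There is a constant $c$ with the following property. Let $C$ be a parametrized scheme with a hole, of degree at most $D$, such that $e\,C(v)\,e\in N_e$ for all $v$. Then for each $p\in\PP$, the map $v\mapsto(e\,C(v)\,e)_p$ has degree at most $cD$ over $\F_p$.
\end{lemma}
\begin{proof}
Let $\Theta$ be the equivalence on $M$ generated by the $q$-twins for all $q\neq p$. It is a monoid congruence. If $m\mathrel\Theta m'$ and $eme\in N_e$, then by~\eqref{eq:unit} and Lemma~\ref{lem:qtwin}, applied along a chain from $m$ to $m'$, we get $em'e\in N_e$ and $(em'e)_p=(eme)_p$. So it suffices to bound the degree of $C(v)/\Theta$.

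Put $y\mathrel\theta y'$ if changing a single parameter of any context from $y$ to $y'$ always preserves the $\Theta$-class of the induced map. This is a congruence of $\A$. For any idempotent $e'$ and any $g\in N_{e',q}$ with $q\neq p$, we have $g\mathrel\Theta e'$, and $g(y)\mathrel\theta e'(y)$ for all $y$. By Lemma~\ref{lem:simple}, twins act equally on all composition factors of both $\F_p[\Omega/\theta]$ and $\F_p[M/\Theta]$.

Fix the value of every $q$-slot of $C$, for $q\neq p$, to be its idempotent. This does not change $C(v)/\Theta$. Then replace all slots by the contexts that simulate them. We obtain an ordinary context whose parameters have degree at most $D$ over $\F_p$.

Write $C(v)=m_1(v)\cdots m_n(v)$, with one factor for each operation on the path to the hole. The class $m_i(v)/\Theta$ depends only on the $\theta$-classes of fewer than $r$ subterms. By Lemma~\ref{lem:degree}, it has degree at most $r^{|\Omega|+1}D$.

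Fix $v_0$. In $\F_p[M/\Theta]$, write $m_i(v)=m_i(v_0)+(m_i(v)-m_i(v_0))$ and expand the product. Each difference of twins lowers a composition series of this module by one step. So summands with $|M|$ or more differences vanish, and we may take $c=|M|\,r^{|\Omega|+1}$.
\end{proof}

\subsection{A normal form}

Let $t$ be a linear term. For a node $x$ strictly above a node $y$, the context from $x$ to $y$ is the subterm at $x$ with the subterm at $y$ replaced by a hole. Let $\sigma(x,y)\subseteq M$ be the set of maps that it induces. The elements of $\sigma(x,y)$ are pairwise twins. By linearity, $\sigma(x,y)\sigma(y,z)=\sigma(x,z)$ in the finite monoid of subsets of $M$.

We use Colcombet's version of Simon's factorization theorem~\cite{Col}. Given a height $h(x)\in\{1,\dots,H\}$ for each node, call two nodes on a branch \emph{neighbours} if they have the same height and no node between them has a greater height. The theorem says that, with $H$ depending only on the monoid, heights can be chosen so that
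\begin{equation}\label{eq:split}
 \sigma(x,y)\,\sigma(x',y')=\sigma(x,y)
\end{equation}
whenever $x,y,x',y'$ are neighbours on one branch, with $x$ above $y$ and $x'$ above $y'$.

\begin{theorem}\label{thm:nf}
There is a constant $c^*$ such that every term defines the same function as some parametrized scheme of size and degree at most $c^*$.
\end{theorem}
\begin{proof}
Make the term linear by renaming occurrences of variables. This gives a parametrized scheme $t$ of degree $1$, without slots. Choose heights as in~\eqref{eq:split}. The sets $\sigma(x,y)$ will always refer to this original term.

We shorten $t$ in several steps, and maintain the following invariant: for each $v$, the map induced by the current context between remaining nodes $x$ and $y$ lies in $\sigma(x,y)$.

\emph{Shortcuts.} Let $x_1,x_2,x_3,x_4$ be remaining neighbours, listed from top to bottom, and put $\E_i=\sigma(x_i,x_{i+1})$. Then $\E_i\E_j=\E_i$, so $\U=\E_1\cup\E_2\cup\E_3$ is a semigroup. If $e\in\E_i$ is idempotent, then $e\U e\subseteq\E_i\cap eMe\subseteq N_e$. So $e\U e$ is a group, and $e\in\U u\U$ for every $u\in\U$. Since $\U^2=\U$, every element of $\U$ is a multiple of an idempotent. Hence $\U$ is simple, and so it is a Rees matrix semigroup.

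Fix an idempotent $e\in\E_2$. Let $m_i=m_i(v)\in\E_i$ be the maps induced by the three current contexts. In a Rees matrix semigroup, the set $m_1(e\U e)m_3$ is the whole $\mathcal H$-class containing $m_1\U m_3$. So there is $\gamma\in e\U e$ with $m_1\gamma m_3=m_1m_2m_3$. Multiplying by $e$ on both sides gives
\[
 \gamma=(em_1e)^{-1}\,(em_1m_2m_3e)\,(em_3e)^{-1}.
\]
If the current degree is at most $D$, then by Lemma~\ref{lem:component} each $\gamma_p$ has degree at most $3cD$ over $\F_p$.

Replace the context from $x_2$ to $x_3$ by a chain of $|\PP|$ slots with the values $\gamma_p$. We call this a \emph{shortcut}. It removes the nodes strictly below $x_2$ that are not at or below $x_3$. It preserves the function computed, and multiplies the degree by at most $3c$. It also preserves the invariant: $\gamma\in\E_2$, so the slots act as the original context from $x_2$ to $x_3$ does under some valuation.

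It remains to show that boundedly many shortcuts leave boundedly many nodes.

\emph{Pieces.} For a node $x$ and $0\leq i\leq H$, let $P_i(x)$ consist of $x$ and those nodes $y$ below $x$ such that all nodes strictly between them have height at most $i$. Such a node $y\neq x$ is \emph{inner} if $h(y)\leq i$. We prove by induction on $i$ that there is a constant $c_i$ such that every $P_i(x)$ has a \emph{plan}: a sequence of at most $c_i$ shortcuts, using only inner nodes, after which at most $c_i$ nodes of $P_i(x)$ remain. For $i=0$, the empty plan and $c_0=r+1$ will do.

For $i>0$, call $x$ and the inner nodes of height $i$ \emph{joints}. They form a tree, and $P_i(x)$ is the union of the pieces $P_{i-1}(y)$ over all joints $y$. Joints other than $x$ that lie on a common branch are neighbours. Below, ``child'' and ``parent'' refer to the tree of joints.

A child of $y$ is \emph{kept} if it survives the plan of $P_{i-1}(y)$. There are at most $c_{i-1}$ kept children. Children of $y$ are not inner in $P_{i-1}(y)$, so this plan leaves the whole subterm at a kept child intact, and removes the whole subterm at any other child.

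Consider each kept child $y_1$ of $x$, and each kept child $y_2$ of $y_1$. If some joint lies at least two generations below $y_2$, let $y_4$ be a deepest joint below $y_2$, let $y_3$ be its parent, and perform the shortcut at $y_1,y_2,y_3,y_4$. Otherwise put $y_3=y_2$. In both cases, no joint lies two generations below $y_3$. These shortcuts do not interfere, as the nodes $y_2$ are pairwise incomparable.

Next, run the plans of the pieces $P_{i-1}(y)$, where $y$ ranges over $x$, the nodes $y_1$, the nodes $y_3$, and the kept children of the nodes $y_3$. Each of these pieces is intact when its plan starts. Their number is bounded in terms of $c_{i-1}$, and every remaining node of $P_i(x)$ lies in one of them. This completes the induction.

For the root $x$, the piece $P_H(x)$ is the whole term. Its plan leaves at most $c_H$ nodes and $|\PP|c_H$ slots, and the degree is at most $(3c)^{c_H}$.
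\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $(1)\Rightarrow(2)$]
Put $s$ and $t$ in the normal form of Theorem~\ref{thm:nf}. Let $u_0(v)$ list the values of the variables of the two schemes, and let $u_p(v)$ list the values of their $p$-slots. These lists have bounded length. So $u_0$ depends on boundedly many coordinates of $v$, and $u_p$ has bounded degree over $\F_p$.

Fix a value of $u_0$, and let $E$ be the set of valuations of the slots under which the two schemes agree. If $a,b\in E$, then the two schemes give triples in $R_p$ with the same first two components. By separability, $a[p\leftarrow b]\in E$. As this holds for every $p$, the set $E$ is the product of its projections $E_p(u_0)$ to the $p$-slots. Take $F_p(v)=[\,u_p(v)\notin E_p(u_0(v))\,]$.
\end{proof}

\subsection{The algorithm}\label{sec:alg}

Assume condition (2). For $v\in\Omega^X$, let $\mu_p(v)$ be the vector over $\F_p$ of the values at $v$ of all monomials of degree at most $d$. We saturate a set $Q$ of reachable vectors, as one does for weighted automata.

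Start with $Q=\{o\}$. While there are $v\in Q$, $a\in A$ and $p\in\PP$ such that $\mu_p(\delta_a(v))$ is not in the span of $\mu_p(Q)$, add $\delta_a(v)$ to $Q$. Each step increases the dimension of one of the spans, so the process stops in polynomial time. Every element of $Q$ is $v_w$ for a word $w$ of length less than $|Q|$.

Suppose that an equation $s=t$ holds on the final set $Q$. Then each $F_p$ vanishes on $Q$. Being a linear combination of monomials, it vanishes on $\delta_a(Q)$ too. So the equation $s\circ\delta_a=t\circ\delta_a$, which is again an equation between terms, holds on $Q$. By induction on words, $s(v_w)=t(v_w)$ for every $w$.

Hence $\tr(x)=\tr(y)$ if and only if $v(x)=v(y)$ for all $v\in Q$. This gives the polynomial-time algorithm, and proves $(2)\Rightarrow(3)$.

\section{Algebras that are not separable}\label{sec:hard}

All our lower bounds simulate the intersection of deterministic finite automata (DFAs). Given a DFA and twins $g,g'$, we can build a context, with states as parameters, that induces $g'$ at $v_w$ if the DFA accepts $w$, and $g$ otherwise. Indeed, take a context witnessing that $g$ and $g'$ are twins. For each of its parameters add a copy of the DFA, with variables as transition terms, whose accepting and rejecting states output the two required values. We call this a \emph{guard}.

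\subsection{Latches}\label{sec:latch}

Let $(e,f)$ be a latch, and choose $z$ with $e(z)\neq f(z)$. Given DFAs $\D_1,\dots,\D_k$, take guards $C_i$ that induce $e$ if $\D_i$ accepts, and $f$ otherwise. Add a state $x$ with output $f(z)$ and transition term $C_1(\cdots C_k(z)\cdots)$ for every letter.

Since $ef=fe=f$, we have $\tr(x)(aw)=e(z)$ if all the $\D_i$ accept $w$, and $\tr(x)(aw)=f(z)$ otherwise. So $x$ is equivalent to the constant $f(z)$ exactly when the intersection is empty. That problem is \textsc{PSpace}-complete~\cite{Kozen}, so both trace equivalence and language inclusion are \textsc{PSpace}-complete. Unary DFAs with distinct prime periods show that condition (3) fails.

\subsection{Boolean functions in several characteristics}

Without a latch, an algebra need not be able to compute a long conjunction cheaply. Instead, we shall detect it as the only disagreement between two computations. Write $\Delta(b)=[\,b=0\,]$.

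\begin{theorem}\label{thm:gadget}
Let $p$ be a prime, $\mathsf{Q}$ a finite non-empty set of other primes, and $\epsilon>0$. There are $k$ and functions $F,F'\colon\{0,1\}^k\to\{0,1\}$ such that
\[
 F-F'=\Delta,\qquad \deg_pF\leq\epsilon k,\qquad \deg_qF'\leq\epsilon k\ \text{ for all }q\in\mathsf{Q}.
\]
\end{theorem}

Functions of low degree in two characteristics are studied in~\cite{GLS,Sun}. We first write $\Delta$ as a product. For $|\mathsf{Q}|=1$ this is due to Barrington, Beigel and Rudich~\cite{BBR}. For the general case we amplify a small saving by composition, as is done in~\cite{Sun}.

\begin{lemma}\label{lem:and}
For every $\epsilon\in(0,1)$ there are $n$ and Boolean functions $g,h$ on $\{0,1\}^n$ with $gh=\Delta$, $\deg_ph\leq\epsilon n$, and $\deg_qg\leq\epsilon n$ for all $q\in\mathsf{Q}$.
\end{lemma}
\begin{proof}
Let $m$ be the product of the primes in $\mathsf{Q}$. For $s\geq1$ put $L=2m^s$; it is not divisible by $p^2$. Take $m-1$ blocks $B_i$ of $L+s-1$ bits each, and let $k\geq s$ be the total number of bits.

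Let $G(b)=1$ if $b=0$, or if $b$ has $L$ ones that all lie in one block, and let $G(b)=0$ otherwise. Let $G'(b)=[\,p^2\text{ divides }|b|\,]$. Then $GG'=\Delta$ and $\deg_pG'<p^2$. Since $L$ is even, the coefficient of a set $J$ of variables in the multilinear expansion of $G$ is
\[
 (-1)^{|J|}\Bigl(1+\sum_{i=1}^{m-1}\binom{|J\cap B_i|}{L}\Bigr).
\]
If $|J|>k-s$, then $L\leq|J\cap B_i|<L+s$ for each $i$. By Lucas' theorem each binomial coefficient is then $1$ modulo any $q\in\mathsf{Q}$, and the coefficient of $J$ is $\pm m\equiv0$. Thus $\deg_qG\leq k-s$.

Define $g_j,h_j$ on $k^j$ bits by $g_0(b)=1-b$, $h_0(b)=1$ and
\begin{align*}
 g_{j+1}(b_1,\dots,b_k)&=G\bigl(1-g_j(b_1),\dots,1-g_j(b_k)\bigr),\\
 h_{j+1}(b_1,\dots,b_k)&=G'\bigl(1-g_j(b_1),\dots,1-g_j(b_k)\bigr)\prod_i h_j(b_i).
\end{align*}
By induction $g_jh_j=\Delta$ and $\deg_qg_j\leq(1-s/k)^jk^j$. Also, $\deg_ph_{j+1}\leq p^2k^j+k\deg_ph_j$, so $\deg_ph_j\leq(jp^2/k)\,k^j$.

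Take $j=\lceil(k/s)\ln(1/\epsilon)\rceil$. Then $(1-s/k)^j\leq\epsilon$, and $jp^2/k\leq p^2(\ln(1/\epsilon)+1)/s$, which is at most $\epsilon$ for large $s$.
\end{proof}

The next step lets one side narrow the possibilities down to a short list, which the other side then handles exactly. This is modelled on the strategy for hat guessing on bipartite graphs in~\cite{Hat}.

\begin{proof}[Proof of Theorem~\ref{thm:gadget}]
Fix an integer $t\geq2$, and take $g,h$ on $n$ bits from Lemma~\ref{lem:and}, with degrees at most $n/t^2$. Expand $h$ over $\F_p$ as $\sum_{i=1}^N\lambda_i\nu_i$, where the $\nu_i$ are products of at most $n/t^2$ variables. The Boolean functions $D_i=g\nu_i$ satisfy
\begin{equation}\label{eq:Di}
 \sum_i\lambda_iD_i\equiv\Delta \pmod p,\qquad \deg_qD_i\leq 2n/t^2\quad(q\in\mathsf{Q}).
\end{equation}

Choose a multiple $u$ of $n$ with $p^u\geq N$, and distinct points $\xi_1,\dots,\xi_N\in\F_{p^u}$. Using a basis of $\F_{p^u}$ over $\F_p$, read $x\in\{0,1\}^{tu}$ as a polynomial over $\F_{p^u}$ of degree less than $t$. Let $a_i(x)$ be $1$ if this polynomial vanishes at $\xi_i$, and $0$ otherwise. This tests $u$ linear forms, so $\deg_pa_i\leq(p-1)u$. If $x\neq0$, then fewer than $t$ of the $a_i(x)$ are $1$.

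For $y\in\{0,1\}^n$ define
\[
 \Phi(x,y)=\Bigl[\,\sum_i\lambda_i\,a_i(x)\,D_i(y)\not\equiv0\pmod p\,\Bigr],
 \qquad \Phi'(x,y)=[\,x\neq0\,]\,\Phi(x,y).
\]
These functions have three properties.
\begin{itemize}
\item By~\eqref{eq:Di}, $\Phi(0,y)=\Delta(y)$. So $\Phi-\Phi'=\Delta(x)\Delta(y)$.
\item For fixed $y$, we have $\deg_p\Phi(-,y)\leq(p-1)^2u$, by Fermat's little theorem.
\item For fixed $x$, the function $\Phi'(x,-)$ is either zero or a function of fewer than $t$ of the $D_i$. So $\deg_q\Phi'(x,-)\leq2n/t$.
\end{itemize}

Now put $k=tun$. Divide $b\in\{0,1\}^k$ into $tu$ blocks $b_j$ of $n$ bits, and divide the blocks into $n$ groups of equal size. Define
\[
 x_j(b)=1-g(b_j),\qquad y_l(b)=1-\prod_{j\in\text{group }l}h(b_j).
\]
Since $gh=\Delta$, both $x(b)$ and $y(b)$ are zero exactly when $b=0$. So $F=\Phi(x(b),y(b))$ and $F'=\Phi'(x(b),y(b))$ satisfy $F-F'=\Delta$.

To bound the degrees, write
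\[
 F=\sum_{y}[\,y(b)=y\,]\,\Phi(x(b),y),\qquad
 F'=\sum_{x}[\,x(b)=x\,]\,\Phi'(x,y(b)).
\]
The test $[\,y(b)=y\,]$ is a function of the $tu$ values $h(b_j)$, so its degree over $\F_p$ is at most $k/t^2$. Likewise, $[\,x(b)=x\,]$ has degree at most $k/t^2$ over $\F_q$. Each $x_j$ depends on $n$ bits, and each $y_l$ on $k/n$ bits. Therefore
\[
 \deg_pF\leq k/t^2+(p-1)^2k/t,\qquad \deg_qF'\leq k/t^2+2k/t .
\]
It suffices to take $t$ large.
\end{proof}

\subsection{The reduction}

Assume that $\A$ has no latch. Let $\D_1,\dots,\D_k$ be DFAs with at most $m$ states each, over a fixed alphabet. Let $b(w)\in\{0,1\}^k$ record which of them \emph{reject} $w$.

\begin{lemma}\label{lem:slot}
Let $g,g'\in N_{e,q}$, and let $F$ be a Boolean function with $\deg_qF\leq D$, where $D\geq1$. With an automaton of size $((k+1)m)^{O(D)}$, one can build a context that induces $g$ at $v_w$ if $F(b(w))=0$, and $g'$ otherwise.
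\end{lemma}
\begin{proof}
Choose $j\geq1$ such that $g^{q^j}=g'^{q^j}=e$. Lift $F$ to an integer polynomial of degree at most $D$, and raise it to the power $q^{j-1}$. The result $P$ has degree $O(D)$, and is congruent to $F$ modulo $q^j$ on the Boolean cube. The required map is $g^{1-P(b(w))}g'^{P(b(w))}$.

Expand $1-P$ and $P$ multilinearly, with coefficients in $\{0,\dots,q^j-1\}$. Each of the $(k+1)^{O(D)}$ monomials is computed by a product DFA with $m^{O(D)}$ states. Compose a context inducing $e$ with the guards of these DFAs for the twins $(e,g)$ and $(e,g')$, repeating each guard as its coefficient prescribes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, lower bounds]
Let $\A$ be non-separable. By Section~\ref{sec:latch} we may assume that it has no latch. Then there are a prime $p$, schemes $s,t$ without variables, and valuations $a,a'$ of their slots, such that
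\[
 s(a)=t(a),\qquad s(a')=t(a'),\qquad s(a[p\leftarrow a'])\neq t(a[p\leftarrow a']).
\]
In particular $\mathsf{Q}=\PP\setminus\{p\}$ is non-empty. Fix $\epsilon>0$, and take $k,F,F'$ from Theorem~\ref{thm:gadget}. Since $F-F'=\Delta$, one of $F$ and $F'$ is non-constant, so $\epsilon k\geq1$.

Given $k$ DFAs, replace every slot in $s$ and $t$ by a context from Lemma~\ref{lem:slot}. The context switches from the value of the slot under $a$ to its value under $a'$. For $p$-slots the switch is controlled by $F$, and for all other slots by $F'$. Add states $x,y$ with equal outputs, and with these two terms as their transitions for every letter.

If $b(w)\neq0$, then $F$ and $F'$ agree, so at $v_w$ the slots are valued by $a$ or by $a'$. If $b(w)=0$, they are valued by $a[p\leftarrow a']$. So the words that distinguish $x$ and $y$ are exactly those that consist of a letter followed by a word accepted by all the DFAs. For fixed $\epsilon$ the automaton has size $O(m^{\kappa\epsilon k})$, where $\kappa$ depends only on $\A$, and it is constructed in time polynomial in this bound.

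For large $m$, choose $k$ distinct primes between $m/2$ and $m$. For each, take a unary DFA that accepts the lengths congruent to $-1$ modulo that prime. The shortest distinguishing word has length at least $(m/2)^k$. As $\epsilon$ is arbitrary, condition (3) fails.

Finally, take a 3-CNF formula with $\ell$ clauses, and divide the clauses into $k$ equal groups, up to rounding. Each group is checked by a DFA that reads an assignment and remembers the variables of that group. It has $2^{3\ell/k}\ell^{O(1)}$ states, for fixed $k$. A polynomial-time algorithm for trace equivalence would therefore decide satisfiability in time $2^{O(\epsilon\ell)}$ for every $\epsilon>0$, contradicting ETH.
\end{proof}

\begin{corollary}\label{cor:supports}
Let $p\neq q$ be primes. Under ETH, it cannot be decided in polynomial time whether an $\F_p$-weighted and an $\F_q$-weighted automaton have the same support. Unconditionally, the shortest word in the difference of their supports can have superpolynomial length.
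\end{corollary}
\begin{proof}
The functions $F(b(w))$ and $F'(b(w))$ are linear combinations of product DFAs, over $\F_p$ and $\F_q$ respectively, of size $O(m^{\epsilon k})$. Argue as above.
\end{proof}

\section{Determinization and inclusion}\label{sec:det}

The same invariants determine the cost of determinizing an $\A$-automaton, and of turning it into a weighted one. Part (2) below is the automata-theoretic counterpart of the characterization of algebras of bounded essential arity by Kearnes and Kiss~\cite{KKiss}.

\begin{theorem}\label{thm:det}
Consider the languages $L(x,S)$ of $\A$-automata with $n$ states.
\begin{enumerate}
\item Their characteristic functions are computed by weighted automata over a field $K$ with $n^{O(1)}$ states if and only if $\A$ has no latch and $\Pi\subseteq\{\operatorname{char}K\}$.
\item They are accepted by DFAs with $n^{O(1)}$ states if and only if $\A$ has no latch and $\Pi=\emptyset$.
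\end{enumerate}
In both cases, if the condition fails then $2^{\Omega(n)}$ states are needed, over alphabets of size $O(n)$.
\end{theorem}
\begin{proof}
For each word $w$ there is a term $t_w$ with $\tr(x)(wu)=t_w(v_u)$ for all $u$. Under the condition in (1), Lemmas~\ref{lem:simple} and~\ref{lem:degree} show that the functions $[\,t_w(v)\in S\,]$ have bounded degree over $K$. So the Hankel matrix of the language has polynomial rank, and this rank is the size of a minimal weighted automaton~\cite{BR}.

Under the condition in (2), all slots are trivial and $\A$ is separable. By Theorem~\ref{thm:nf}, each $t_w$ depends on boundedly many variables. So the language has polynomially many residuals.

The lower bound is proved in Appendix~\ref{app:rank}. For (2), apply it with $K=\mathbb{Q}$.
\end{proof}

\begin{theorem}\label{thm:incl}
If $\A$ has no latch and $|\Pi|\leq1$, then language inclusion over $\A$ is decidable in polynomial time. If $\A$ has a latch, it is \textsc{PSpace}-complete. In all other cases, under ETH, it cannot be decided in time $n^{o(\log n/(\log\log n)^2)}$ on automata of size $n$.
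\end{theorem}
\begin{proof}
In the first case choose $p\in\PP$ with $\Pi\subseteq\{p\}$. For all terms $s,t$, the function $[\,s(v)\in S\,][\,t(v)\notin S'\,]$ has bounded degree over $\F_p$, by Lemmas~\ref{lem:simple} and~\ref{lem:degree}. The argument of Section~\ref{sec:alg} applies to the vanishing of these functions in place of equations. Latches were treated in Section~\ref{sec:latch}.

In the last case, take distinct $p,q\in\Pi$. Given $k$ DFAs, choose powers $p^i$ and $q^j$ that exceed $\sqrt k$ and are $O(\sqrt k)$. As in~\cite{BBR}, we have $b=0$ exactly when both powers divide $|b|$, and these two tests have degree $O(\sqrt k)$ over $\F_p$ and $\F_q$ respectively.

Apply the contexts of Lemma~\ref{lem:slot} to points moved by non-trivial elements of some $N_{e,p}$ and $N_{e',q}$. This gives states $x,y$ and sets $S,S'$ such that $aw\in L(x,S)$ when the first test succeeds on $b(w)$, and $aw\notin L(y,S')$ when the second does, and conversely. We choose the output of $x$ outside $S$. Then inclusion holds exactly when the intersection of the DFAs is empty.

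For a formula with $k$ clauses, use one DFA with $O(k)$ states for each clause. The automaton has size $n=2^{O(\sqrt k\log k)}$, so the stated running time would be $2^{o(k)}$.
\end{proof}

For instance, automata weighted over $\Z_6$ have tractable equivalence but intractable inclusion. Automata over a finite $p$-group are tractable in both senses, although they do not determinize with polynomially many states if the group is non-trivial.

\appendix

\section{Proof of Lemma~\ref{lem:simple}}\label{app:simple}

Among the idempotents $e$ with $eS\neq0$, choose one with $|e(\Omega)|$ least. The space $eS$ is a simple $K[eMe]$-module, because $K[M]s=S$ for every non-zero $s\in S$.

The non-units of $eMe$ form an ideal. An idempotent in this ideal has a smaller image than $e$, so it acts as zero on $S$. Every sufficiently long product of non-units has such a factor, so the ideal acts nilpotently on $eS$. By simplicity, it acts as zero.

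Every element of $N_e$ is a product of powers of itself that have prime power order. So, by the assumption, $N_e$ acts on $eS$ trivially if $K$ has characteristic $0$, and through a $p$-group if $K$ has characteristic $p$. In either case it fixes a non-zero vector. Its fixed vectors are preserved by the units of $eMe$, as $N_e$ is normal, and by the non-units, which act as zero. So $N_e$ fixes all of $eS$.

Now let $g,h$ be twins, and let $u,u'\in M$. Then $eugu'e$ and $euhu'e$ are twins in $eMe$. If one of them is a unit, then by~\eqref{eq:unit} they differ by an element of $N_e$. Otherwise both act as zero. In both cases they act equally, so $eu(g-h)u'e$ annihilates $S$.

The subspaces $u'eS$ span $S$. The submodule $\{s\mid eus=0\text{ for all }u\in M\}$ is proper, hence zero. It follows that $g-h$ annihilates $S$. \qed

\section{The lower bound in Theorem~\ref{thm:det}}\label{app:rank}

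Let $(e,f)$ be a latch if there is one. Otherwise let $f\in N_e$ have prime order $q\neq\operatorname{char}K$. Choose $z\in e(\Omega)$ with $f(z)\neq z$. Take letters $i$ and $i'$ for $1\leq i\leq k$, and let $\D_i$ be the four-state DFA that accepts the words containing both $i$ and $i'$.

Composing guards as in Section~\ref{sec:latch}, but now with $f$ for acceptance, gives an automaton with $O(k)$ states in which $\tr(x)(aw)=f^j(z)$. Here $j$ is the number of DFAs that accept $w$. So $aw\in L(x,\{z\})$ exactly when $\varphi(j)=1$, where $\varphi(j)=[\,j=0\,]$ for a latch, and $\varphi(j)=[\,q\text{ divides }j\,]$ otherwise.

Let $\partial$ be the forward difference operator. Listing unprimed letters in the prefix and primed letters in the suffix, we see that the Hankel matrix has a submatrix indexed by $U,V\subseteq\{1,\dots,k\}$ with entries
\[
 \varphi(|U\cap V|)=\sum_{J}\,[\,J\subseteq U\,]\;(\partial^{|J|}\varphi)(0)\;[\,J\subseteq V\,].
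\]
The inclusion matrix is unitriangular, so the rank of this submatrix is the number of sets $J$ with $(\partial^{|J|}\varphi)(0)\neq0$ in $K$.

For a latch, all $2^k$ sets qualify. In the other case, $\partial$ acts semisimply on sequences of period $q$, with the constants as its kernel. So $\partial^j\varphi\neq0$ for every $j$. The values $(\partial^j\varphi)(0),\dots,(\partial^{j+q-1}\varphi)(0)$ determine $\partial^j\varphi$, so one of them is non-zero. Taking $j=\lfloor k/2\rfloor$ gives rank $2^{\Omega(k)}$. \qed

\begin{thebibliography}{99}

\bibitem{Aich} E.~Aichinger. Bounding the free spectrum of nilpotent algebras of prime power order. arXiv:1805.01796.

\bibitem{AM} E.~Aichinger and N.~Mudrinski. Some applications of higher commutators in Mal'cev algebras. \emph{Algebra Universalis} 63, 2010.

\bibitem{AMSV} J.~Almeida, S.~Margolis, B.~Steinberg and M.~Volkov. Representation theory of finite semigroups, semigroup radicals and formal language theory. \emph{Trans. Amer. Math. Soc.} 361, 2009.

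\bibitem{BBR} D.~A.~M. Barrington, R.~Beigel and S.~Rudich. Representing Boolean functions as polynomials modulo composite numbers. \emph{Comput. Complexity} 4, 1994.

\bibitem{BST} D.~A.~M. Barrington, H.~Straubing and D.~Th\'erien. Non-uniform automata over groups. \emph{Inform. and Comput.} 89, 1990.

\bibitem{BR} J.~Berstel and C.~Reutenauer. \emph{Noncommutative Rational Series with Applications}. Cambridge University Press, 2011.

\bibitem{Hat} S.~Butler, M.~T. Hajiaghayi, R.~D. Kleinberg and T.~Leighton. Hat guessing games. \emph{SIAM J. Discrete Math.} 22, 2008.

\bibitem{Col} T.~Colcombet. A combinatorial theorem for trees. In \emph{Proc. ICALP}, 2007.

\bibitem{GLS} P.~Gopalan, S.~Lovett and A.~Shpilka. The complexity of Boolean functions in different characteristics. \emph{Comput. Complexity} 19, 2010.

\bibitem{HJS} I.~Hasuo, B.~Jacobs and A.~Sokolova. Generic trace semantics via coinduction. \emph{Log. Methods Comput. Sci.} 3(4), 2007.

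\bibitem{IKK20} P.~M. Idziak, P.~Kawa{\l}ek and J.~Krzaczkowski. Intermediate problems in modular circuits satisfiability. arXiv:2002.08626.

\bibitem{IKK25} P.~M. Idziak, P.~Kawa{\l}ek and J.~Krzaczkowski. Nonuniform deterministic finite automata over finite algebraic structures. arXiv:2501.12260.

\bibitem{IK} P.~M. Idziak and J.~Krzaczkowski. Satisfiability in multi-valued circuits. arXiv:1710.08163.

\bibitem{IPZ} R.~Impagliazzo, R.~Paturi and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. System Sci.} 63, 2001.

\bibitem{JSS} B.~Jacobs, A.~Silva and A.~Sokolova. Trace semantics via determinization. \emph{J. Comput. System Sci.} 81, 2015.

\bibitem{KKK} P.~Kawa{\l}ek, M.~Kompatscher and J.~Krzaczkowski. Circuit equivalence in 2-nilpotent algebras. arXiv:1909.12256.

\bibitem{KK26} P.~Kawa{\l}ek and J.~Krzaczkowski. Complexity classes arising from circuits over finite algebraic structures. arXiv:2604.21831.

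\bibitem{Kearnes} K.~A. Kearnes. Congruence modular varieties with small free spectra. \emph{Algebra Universalis} 42, 1999.

\bibitem{KKiss} K.~A. Kearnes and E.~W. Kiss. Finite algebras of finite complexity. \emph{Discrete Math.} 207, 1999.

\bibitem{KS} K.~A. Kearnes and \'A.~Szendrei. Is supernilpotence super nilpotence? arXiv:1907.03216.

\bibitem{KR} B.~Klin and J.~Rot. Coalgebraic trace semantics via forgetful logics. \emph{Log. Methods Comput. Sci.} 12(4:10), 2016.

\bibitem{Kozen} D.~Kozen. Lower bounds for natural proof systems. In \emph{Proc. FOCS}, 1977.

\bibitem{SBBR} A.~Silva, F.~Bonchi, M.~Bonsangue and J.~Rutten. Generalizing determinization from automata to coalgebras. \emph{Log. Methods Comput. Sci.} 9(1), 2013.

\bibitem{SM} L.~J. Stockmeyer and A.~R. Meyer. Word problems requiring exponential time. In \emph{Proc. STOC}, 1973.

\bibitem{Sun} X.~Sun, Y.~Sun, J.~Wang, K.~Wu, Z.~Xia and Y.~Zheng. On the degree of Boolean functions as polynomials over $\Z_m$. In \emph{Proc. ICALP}, 2020.

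\end{thebibliography}

\end{document}
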